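# A second-moment proof of the Comte–Genon-Catalot oracle inequalities for Lévy densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comte and Genon-Catalot (2011) proved oracle inequalities for three penalized Fourier estimators of a weighted Lévy density, using truncation and the inequalities of Talagrand and Rosenthal. We prove all three by one short argument that uses only second moments. The estimators and selection rules are unchanged. The required moments drop from 16 and 24 to 4 and 6, and the remainder improves from $\log^2T/T$ to $\log T/T$.

## 1. The theorem

Let $L$ be a real Lévy process with Lévy density $\nu$, where $\int x^2\nu(x)\,dx<\infty$. The increments $Z_k=L_{k\Delta}-L_{(k-1)\Delta}$ are independent copies of a variable $Z$ with characteristic function

$$\psi=e^{\Delta\Psi},\qquad \Psi(u)=ibu-\tfrac12\sigma^2u^2+\int(e^{iux}-1-iux)\,\nu(x)\,dx .$$

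The target is $f(x)=x^r\nu(x)$. It is called $h$ when $r=2$ and $p$ when $r=3$. We write $f^*(u)=\int e^{iux}f(x)\,dx$ and denote the $L^2(\mathbb R)$ norm by $\|\cdot\|$. On the Fourier side we use

$$\langle F,F_1\rangle_m=\frac1{2\pi}\int_{-\pi m}^{\pi m}F\,\overline{F_1},\qquad \|F\|_m^2=\langle F,F\rangle_m .$$

Thus $\|1\|_m^2=m$. Let $f_m$ be the function with Fourier transform $f^*\mathbf 1_{[-\pi m,\pi m]}$.

Put $T=n\Delta$ and

$$A_j(u)=\frac1n\sum_{k=1}^n(iZ_k)^je^{iuZ_k},\qquad S_j=\frac1T\sum_{k=1}^nZ_k^j .$$

A tilde denotes the same statistic computed from $Z_{n+1},\dots,Z_{2n}$.

Given an estimator $G$ of $f^*$, let $\hat f_m$ have Fourier transform $G\mathbf 1_{[-\pi m,\pi m]}$, and select an integer

$$\hat m\in\operatorname*{arg\,min}_{1\le m\le M}\bigl\{-\|\hat f_m\|^2+\operatorname{pen}(m)\bigr\}.\tag{1}$$

The three procedures of [4] are the following.

| Name | $r$ | $G$ | $\operatorname{pen}(m)$ | $M$ |
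|---|---|---|---|---|
| $\hat h_{\hat m}$ | 2 | $(A_1\tilde A_1-A_2\tilde A_0)/\Delta$ | $\kappa(S_4+\Delta S_2\tilde S_2)\,m/T$ | $\lfloor T\rfloor$ |
| $\bar h_{\bar m}$ | 2 | $-(A_2+\tilde A_2)/(2\Delta)$ | $\kappa(S_4+\tilde S_4)\,m/(2T)$ | $\lfloor T\rfloor$ |
| $\bar p_{\bar m}$ | 3 | $iA_3/\Delta$ | $\kappa S_6\,m/T$ | $\lfloor\sqrt T\rfloor$ |

**Assumptions.** Throughout, $T\ge1$ and

$$\int x^{2r}\nu(x)\,dx<\infty,\qquad x^r\nu\in L^2,\qquad x^{2r}\nu\in L^2 .$$

In addition:

- If $r=2$, then $\sigma=0$, $h^*\in L^1$ and $n\Delta^3\le1$.
- If $r=3$, then $n\Delta^2\le1$.

In both cases $\Delta\le1$ and $M\le T\le\min(n,\Delta^{-2})$. The letter $C$ denotes constants depending only on $(b,\sigma,\nu)$.

For each procedure, define the oracle term

$$Q=\min_{1\le m\le M}\Bigl\{2\|f-f_m\|^2+\tfrac52\,\mathbb E\operatorname{pen}(m)\Bigr\}.$$

For $r=2$, also put

$$\Lambda=|b|+\int|h^*|,\qquad J=\frac{\Delta^2}\pi\int_{-\pi M}^{\pi M}u^2|h^*(u)|^2du,\qquad B_M=\frac2\pi\int_{-\pi M}^{\pi M}|\Psi'|^4\le4\Lambda^4M .$$

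**Theorem.** *For every $\kappa\ge96$,*

$$\mathbb E\|\hat h_{\hat m}-h\|^2\le Q+16\Lambda^2J+C\frac{\log 2T}T,\tag{2}$$

$$\mathbb E\|\bar h_{\bar m}-h\|^2\le Q+4\Lambda^2J+\Delta^2B_M+C\frac{\log 2T}T,\tag{3}$$

$$\mathbb E\|\bar p_{\bar m}-p\|^2\le Q+C\Delta^2\int_{-\pi M}^{\pi M}u^2(1+u^2)|p^*(u)|^2du+C\Delta^2M^3+C\frac{\log 2T}T.\tag{4}$$

## 2. Previous work and what is new

**The known result.** Bounds (2) and (3) correspond to the main theorem of Comte and Genon-Catalot [4, Theorem 3.1]. Bound (4) corresponds to its companion [4, Theorem 4.1]. The same authors survey the subject in [5].

The proof in [4] is the simplest I know of for these estimators. It first restricts to an event on which the random penalty is close to its mean. The complement is handled by Rosenthal's inequality, following [3]. For $\hat h$, the noise is then split into four empirical processes and a remainder. Three of the processes are truncated, and Talagrand's inequality, in the form of Klein and Rio [9], is applied to all four.

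Duval and Kappus [6] give an elementary proof of adaptivity in the related problems of deconvolution and decompounding. They use a different selection rule and lose a logarithm in the variance term.

**What is new.** The proof below uses no concentration inequality, truncation level or exceptional event. It rests on three observations.

1. The diagonal part of the squared noise is bounded by the empirical penalty itself.
2. The squared noise increases with $m$, so only $O(\log T)$ dyadic cut-offs need to be controlled. For so few cut-offs, the variance of the off-diagonal part suffices.
3. Three of the four empirical processes are negligible even at the largest cut-off.

No result of [4] is used. We share one ingredient with it, an $L^2$ bound on $\psi^{(2r)}$, which is proved here in Lemma 2.

The argument also strengthens the theorems:

- It needs moments of order 4 and 6, in place of 16 and 24. These are exactly the moments that make $\mathbb E\operatorname{pen}(m)$ finite.
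- The remainder has one logarithm instead of two.
- The term $\Delta^4T^{7/2}$ of [4, Theorem 4.1] is not needed.

**A misprint.** The statement of [4, Theorem 3.1] displays $J$ with coefficient 1, whereas its proof [4, §8.3] ends with $CJ$. The constant cannot be omitted. The appendix shows that the statement with coefficient 1 is false, and that the order $\Lambda^2$ in (2) and (3) is necessary. The appendix is not needed for the proof of the theorem.

**Credit for the tools.** Splitting an integrated squared error into a diagonal and a degenerate $U$-statistic is classical; see Hall [8]. Efromovich [7] and Lerasle [10] combine this split with exponential inequalities to obtain oracle inequalities in density estimation. Reducing cut-off selection to a uniform bound on the noise is standard; see, for example, Cavalier and Golubev [2]. Polynomial moment bounds were used in model selection by Li [11] and Baraud [1]. Dyadic blocking is the usual device from proofs of strong laws.

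## 3. Proof

### 3.1 A deterministic inequality

**Lemma 1.** *Suppose that $\operatorname{pen}\ge0$ and that*

$$\|G-f^*\|_m^2\le\tfrac14\operatorname{pen}(m)+w\qquad\text{for all }m\le M .$$

*Then, for all $m\le M$,*

$$\|\hat f_{\hat m}-f\|^2\le2\|f-f_m\|^2+\tfrac52\operatorname{pen}(m)+2w .$$

*Proof.* Put $d_m=\|f-f_m\|^2$ and $e_m=\|G-f^*\|_m^2$. By Plancherel's identity the loss is $d_{\hat m}+e_{\hat m}$. Let $D$ be the set of $u$ with $|u|$ between $\pi m$ and $\pi\hat m$, and write $\|F\|_D^2=\frac1{2\pi}\int_D|F|^2$.

If $\hat m\ge m$, then (1) gives

$$\operatorname{pen}(\hat m)\le\operatorname{pen}(m)+\|G\|_D^2\le\operatorname{pen}(m)+2d_m+2e_{\hat m}.$$

Inserting this in $e_{\hat m}\le\frac14\operatorname{pen}(\hat m)+w$ yields $e_{\hat m}\le d_m+\frac12\operatorname{pen}(m)+2w$. Now add $d_{\hat m}\le d_m$.

If $\hat m<m$, then (1) gives $\|G\|_D^2\le\operatorname{pen}(m)$, so

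$$d_{\hat m}=d_m+\|f^*\|_D^2\le d_m+2\operatorname{pen}(m)+2(e_m-e_{\hat m}).$$

The loss is therefore at most $d_m+2\operatorname{pen}(m)+2e_m\le d_m+\frac52\operatorname{pen}(m)+2w$. ∎

### 3.2 Derivatives of $\psi$

Differentiation under the integral gives

$$\Psi'(u)=ib-\sigma^2u-\int_0^uh^*,\qquad\Psi''=-\sigma^2-h^*,\qquad\Psi^{(j)}=i^j(x^j\nu)^*\quad(3\le j\le2r).$$

Hence $\Psi'',\dots,\Psi^{(2r)}$ are bounded, and $\Psi^{(r)}=i^rf^*$ and $\Psi^{(2r)}$ lie in $L^2$. Moreover,

$$|\psi'|\le\Delta|\Psi'|,\qquad|\Psi'(u)|\le\begin{cases}\Lambda,&r=2,\\ C(1+|u|),&r=3.\end{cases}\tag{5}$$

Since $\psi$ is $2r$ times differentiable, $\mathbb EZ^{2r}<\infty$ and $\psi^{(j)}(u)=\mathbb E[(iZ)^je^{iuZ}]$ for $j\le 2r$.

**Lemma 2.** *We have $\mathbb EZ^2+\mathbb EZ^{2r}\le C\Delta$. For $j\in\{r,2r\}$,*

$$|\psi^{(j)}/\Delta-\psi\Psi^{(j)}|\le C\Delta(1+|\Psi'|)\qquad\text{and}\qquad\|\psi^{(j)}\|_{4M}^2\le C\Delta^2 .$$

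*Proof.* Leibniz's rule applied to $\psi'=\Delta\Psi'\psi$ gives, for $1\le j\le 2r$,

$$\psi^{(j)}/\Delta=\psi\Psi^{(j)}+\sum_{l=1}^{j-1}\binom{j-1}l\psi^{(l)}\Psi^{(j-l)}.$$

At $u=0$, induction on $j$ yields $|\mathbb EZ^j|\le C\Delta$. Consequently $|\psi^{(l)}|\le\mathbb E(Z^2+Z^{2r})\le C\Delta$ for $2\le l\le2r$.

For $j\in\{r,2r\}$, this and (5) bound every term of the sum by $C\Delta(1+|\Psi'|)$. Indeed, the product $\psi'\Psi'$ occurs only when $j=r=2$, and then $\Psi'$ is bounded.

Finally, the squared $\|\cdot\|_{4M}$ norm of $\Delta(1+|\Psi'|)$ is at most $C\Delta^2T\le C$ if $r=2$. It is at most $C\Delta^2M^3\le C(\Delta T)^2\le C$ if $r=3$. Since $|\psi|\le1$ and $\Psi^{(j)}\in L^2$, the last claim follows. ∎

### 3.3 The noise, at all cut-offs at once

Put

$$Y_k(u)=Z_k^re^{iuZ_k},\qquad X_k=Y_k-\mathbb EY_k,\qquad\xi=\frac1T\sum_{k=1}^nX_k,\qquad S=S_{2r}.$$

We will twice use the elementary inequality

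$$(x-a)_+\le\frac{x^2}{4a}\qquad(x\in\mathbb R,\ a>0).\tag{6}$$

**Lemma 3.** *There is a random variable $R\ge0$ with $\mathbb ER\le C\log(2T)/T$ such that*

$$\|\xi\|_m^2\le6Sm/T+R\qquad\text{for all }m\le M .$$

*Proof.* **Step 1: one cut-off.** For $\ell\le2M$, expand the square:

$$\|\xi\|_\ell^2=\frac1{T^2}\sum_k\|X_k\|_\ell^2+U_\ell,\qquad U_\ell=\frac2{T^2}\sum_{j<k}\langle X_j,X_k\rangle_\ell .$$

All inner products here are real, because $Y_k(-u)=\overline{Y_k(u)}$. We have $\|X_k\|_\ell^2\le2\ell Z_k^{2r}+2\|\psi^{(r)}\|_\ell^2$, so Lemma 2 gives

$$\|\xi\|_\ell^2\le2S\ell/T+C/n+U_\ell.\tag{7}$$

The summands of $U_\ell$ are orthogonal, since the $X_k$ are independent and centred. Centring decreases a second moment. Applying this conditionally to each argument in turn, and then using Fubini's theorem and Lemma 2,

$$\mathbb E\langle X_1,X_2\rangle_\ell^2\le\mathbb E\langle Y_1,Y_2\rangle_\ell^2=\frac1{4\pi^2}\iint_{[-\pi\ell,\pi\ell]^2}|\psi^{(2r)}(u-v)|^2\,du\,dv\le\ell\,\|\psi^{(2r)}\|_{2\ell}^2\le C\ell\Delta^2 .$$

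Therefore

$$\mathbb EU_\ell^2\le C\ell/T^2.\tag{8}$$

**Step 2: $S$ is rarely small.** Let $W=T^{-1}\sum_{k=1}^n\sin^{2r}Z_k$ and $\delta=\frac12\mathbb EW$. Then $W\le S$. Since $0\le\sin^{2r}\le1$, we also have $\operatorname{Var}W\le2\delta/T$.

Write $\sin^{2r}x$ as a finite sum $\sum_ja_je^{ijx}$. It vanishes at $0$ together with its first two derivatives, so $\sum a_j=\sum ja_j=\sum j^2a_j=0$. Hence, as $\Delta\to0$,

$$2\delta=\sum_ja_j\frac{e^{\Delta\Psi(j)}-1}\Delta\longrightarrow\sum_ja_j\Psi(j)=\int\sin^{2r}(x)\,\nu(x)\,dx .$$

Thus $\delta\ge1/C$, unless $\nu=0$ a.e. or $\Delta$ exceeds a fixed $\Delta_0>0$.

In those two cases $\mathbb EZ^{2r}\le C\Delta^3$, and the lemma is trivial: take $R=\|\xi\|_M^2$, whose mean is at most $M\,\mathbb EZ^{2r}/(\Delta T)\le C/T$. So assume $\delta\ge1/C$. By (6),

$$\mathbb E(\delta-S)_+\le\mathbb E(\mathbb EW-W-\delta)_+\le\frac{\operatorname{Var}W}{4\delta}\le\frac1{2T}.\tag{9}$$

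**Step 3: dyadic cut-offs.** Given $m\le M$, let $\ell$ be the power of 2 in $[m,2m)$. Apply (7), then (6) with $x=U_\ell$ and $a=\delta\ell/T$:

$$\|\xi\|_m^2\le\|\xi\|_\ell^2\le(2S+\delta)\frac\ell T+\frac Cn+\frac{TU_\ell^2}{4\delta\ell}.$$

Now $\delta\le S+(\delta-S)_+$ and $\ell\le2m\le2T$. So the right side is at most $6Sm/T+R$, where

$$R=2(\delta-S)_++\frac Cn+\frac T{4\delta}\sum_{\substack{\ell=1,2,4,\dots\\ \ell<2M}}\frac{U_\ell^2}\ell .$$

The sum has at most $\log_2(4T)$ terms, so (8) and (9) give $\mathbb ER\le C\log(2T)/T$. ∎

### 3.4 Proof of the theorem

In each of the three cases we have

$$G-f^*=\eta+(\psi^q-1)f^*+\rho,\tag{10}$$

with the following terms.

| | $\eta$ | $q$ | $\rho$ |
|---|---|---|---|
| $\hat h$ | $\psi\xi$ | 2 | $\bigl[(A_1\tilde A_1-(\psi')^2)-A_2(\tilde A_0-\psi)\bigr]/\Delta$ |
| $\bar h$ | $(\xi+\tilde\xi)/2$ | 1 | $-\Delta\psi\,(\Psi')^2$ |
| $\bar p$ | $\xi$ | 1 | $i(\psi'''/\Delta-\psi\Psi''')$ |

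To check this, use $\xi=i^{-r}(A_r-\psi^{(r)})/\Delta$ together with, respectively,

$$(\psi')^2-\psi\psi''=\Delta\psi^2h^*,\qquad-\psi''/\Delta=\psi h^*-\Delta\psi(\Psi')^2,\qquad i\Psi'''=p^*.$$

We have $|\psi|\le1$ and $|(\xi+\tilde\xi)/2|^2\le(|\xi|^2+|\tilde\xi|^2)/2$. Since $\kappa\ge96$, Lemma 3 gives in every case

$$\|\eta\|_m^2\le\tfrac1{16}\operatorname{pen}(m)+R\qquad(m\le M),$$

where for $\bar h$ we replace $R$ by $(R+\tilde R)/2$.

By $|x+y+z|^2\le4|x|^2+4|y|^2+2|z|^2$, Lemma 1 applies to every sample, with

$$w=4R+4\|(\psi^q-1)f^*\|_M^2+2\|\rho\|_M^2 .$$

Taking expectations and minimizing over $m$,

$$\mathbb E\|\hat f_{\hat m}-f\|^2\le Q+8\|(\psi^q-1)f^*\|_M^2+4\,\mathbb E\|\rho\|_M^2+C\frac{\log2T}T.\tag{11}$$

By (5), $|\psi^q(u)-1|$ is at most $q\Lambda\Delta|u|$ if $r=2$, and at most $C\Delta|u|(1+|u|)$ if $r=3$. So the second term of (11) is bounded by $4q^2\Lambda^2J$ if $r=2$, and by the integral term of (4) if $r=3$.

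It remains to bound $\rho$. For $\bar p$, Lemma 2 and (5) give $\|\rho\|_M^2\le C\Delta^2M^3$, which proves (4). For $\bar h$, we have $4\|\rho\|_M^2\le\Delta^2B_M$, which proves (3).

For $\hat h$, fix $u$ and put $v=\mathbb E|A_1-\psi'|^2\le\mathbb EZ^2/n\le C\Delta^2/T$. The two half-samples are independent and $|\psi'|\le\Lambda\Delta$, so

$$\mathbb E|A_1\tilde A_1-(\psi')^2|^2=v^2+2v|\psi'|^2\le\frac{C\Delta^4}T,\qquad\mathbb E|A_2(\tilde A_0-\psi)|^2\le\frac1n\Bigl(|\psi''|^2+\frac{C\Delta}n\Bigr).$$

Integrate in $u$, using $\|\psi''\|_M^2\le C\Delta^2$ and $M\le T\le\min(n,\Delta^{-2})$:

$$\mathbb E\|\rho\|_M^2\le C\Bigl(\frac{M\Delta^2}T+\frac1n+\frac M{nT}\Bigr)\le\frac CT .$$

This proves (2) and completes the proof of the theorem. ∎

## Appendix. The coefficient of $J$ cannot be 1

**Proposition.** *There is a Lévy density with all moments of order at least 2 finite, satisfying the assumptions for $r=2$, with the following property. For every sufficiently large $b$ there is a sequence $(n,\Delta)$ with $T\to\infty$ and $n\Delta^3\to0$ along which, for both estimators of $h$ and every fixed $\kappa>0$,*

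$$Q+\Delta^2B_M+\frac{\log^2T}T=o(J),\qquad\liminf\frac{\mathbb E\|\hat f_{\hat m}-h\|^2}J\ge\frac{b^2}{\pi^2}.$$

*Proof.* Take a nonzero Schwartz function $g\ge0$ with $g^*$ supported in $[-1,1]$. Put $u_k=2^{4^k}$ and

$$h(x)=g(x)\Bigl(2+\sum_{k\ge1}\frac{\cos u_kx}{k!}\Bigr),\qquad\nu(x)=h(x)/x^2 .$$

Then $0\le h\le4g$ and $h^*\in L^1$, so the assumptions on $\nu$ hold. The function $h^*$ is supported on $[-1,1]$ and the disjoint sets $I_k=\{u:\bigl||u|-u_k\bigr|\le1\}$. Moreover,

$$\varepsilon_k:=\frac1{2\pi}\int_{I_k}|h^*|^2=\frac{\|g\|^2}{2(k!)^2}.$$

Both $\sum_{j>k}\varepsilon_j$ and every negative power of $u_k$ are $o(\varepsilon_k)$.

Let $\Delta=\pi/(2bu_k)$ and $n=\lfloor\Delta^{-5/2}\rfloor$, so that $T\asymp u_k^{3/2}$. For large $k$, the interval $[-\pi M,\pi M]$ contains $I_1,\dots,I_k$ and meets no later $I_j$. Hence

$$J=(2+o(1))\Delta^2u_k^2\varepsilon_k+O(\Delta^2u_{k-1}^2)\sim\frac{\pi^2}{2b^2}\,\varepsilon_k .$$

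Choosing $m=u_k$ shows that $Q\le2\sum_{j>k}\varepsilon_j+O(u_k^{-1/2})$. Also $\Delta^2B_M+\log^2T/T=O(u_k^{-1/2})$. This proves the first claim.

Next, $|\Psi(u)-ibu|\le|u|\int|h^*|$, and $b\Delta u\to\pm\pi/2$ uniformly on the two components of $I_k$. So for $b$ large and then $k$ large, $\psi$ is within $1/4$ of $i$ or $-i$ on $I_k$. There $|\psi\pm1|\ge1$, and thus $|\psi^q-1|\ge1$ for $q=1,2$.

At $u\in I_k$, the Fourier transform of the selected estimator is either $0$ or $G(u)$. In both cases its distance from $h^*(u)$ is at least $|h^*(u)|-|\eta(u)+\rho(u)|$, by (10). We have $\mathbb E\|\eta\|_{u_k}^2\le Cu_k/T$, and $\rho$ was bounded in §3.4. Therefore

$$\mathbb E\|\hat f_{\hat m}-h\|^2\ge\tfrac12\varepsilon_k-\mathbb E\|\eta+\rho\|_{u_k}^2=\tfrac12\varepsilon_k-O(u_k^{-1/2}).$$

Dividing by $J$ proves the second claim. ∎
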